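# Periods and Limits of Mutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mutations preserve the period of a Laurent polynomial. Akhtar, Coates, Galkin and Kasprzyk proved the converse for three-dimensional Minkowski polynomials, by computer. We prove a converse for complex Laurent polynomials in any number $n\ge2$ of variables: two of them have the same period if and only if, after passing to finite covers of the torus, they are connected by a convergent sequence of mutations. Equivalently, they push forward Haar measure on the *complex* torus to proportional measures on $\mathbb C$. Equivalently again, their Picard–Fuchs operators have isomorphic monodromy. For Fano polytopes the mutations can be made to converge holomorphically near a compact torus. For positive coefficients they can be made to converge on the whole positive orthant. We deduce constraints on every Laurent polynomial mirror of a Fano manifold.

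## 1. Introduction

Let $f$ be a Laurent polynomial on $\mathbb T=(\mathbb C^\times)^n$, and put $\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. The *period* of $f$ is
$$\pi_f(t)=\frac1{(2\pi i)^n}\int_{|x_1|=\dots=|x_n|=1}\frac{\Omega}{1-tf}=\sum_{k\ge0}c_kt^k,$$
where $c_k$ is the constant term of $f^k$. The *Picard–Fuchs operator* $L_f$ is the operator of least order over $\mathbb C(t)$ that annihilates $\pi_f$. One calls $f$ a *mirror partner* of a Fano manifold $X$ if $\pi_f$ is the regularised quantum period of $X$. The programme of [6] proposes to classify Fano manifolds through their mirror partners, which raises a basic question: when do two Laurent polynomials have the same period?

Akhtar, Coates, Galkin and Kasprzyk [1] answered this for the $3747$ three-dimensional Minkowski polynomials. They introduced mutations in $n$ variables, and found that equal periods on their list always come from mutations. Larsen [12] treated random walks in one variable. Belmans, Galkin and Mukhopadhyay [5] showed that in higher dimensions the period of a random walk does not determine its Newton polytope. In this paper we give a criterion that needs no assumption on the coefficients.

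The period of $f$ is unchanged if we keep only the terms on the smallest face of the Newton polytope that contains the origin, and it equals $1$ if there is no such face. We therefore make the following convention: **all Laurent polynomials $f,g$ below have at least two variables, and their Newton polytopes contain the origin in the interior.**

If $P=\mathrm{Newt}(f)$ has dual polytope $P^*$, we set $\deg f=n!\operatorname{vol}(P^*)$. For a Fano polytope $P$ this is the anticanonical degree of the toric variety of its spanning fan. Let $\mathsf m=du\,d\theta/(2\pi)^n$, where $x=e^{u+i\theta}$, be Haar measure on $\mathbb T$. The *distribution* of $f$ is the measure $\mu_f=f_*\mathsf m$ on $\mathbb C$.

**Theorem 1.1.** *Let $f$ and $g$ be complex Laurent polynomials. The following are equivalent.*

1. *$\pi_f=\pi_g$.*
2. *$L_f$ and $L_g$ have isomorphic local systems of solutions on the complement of a finite set.*
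3. *$\mu_f$ is a constant multiple of $\mu_g$.*
4. *$f$ and $g$ have the same number of variables and, after pulling each back by an isogeny of $\mathbb T$, they are connected by a convergent sequence of mutations.*

*When these hold, the constant in (3) is $\deg f/\deg g$, and the isogenies in (4) can be omitted if and only if $\deg f=\deg g$.*

Convergence in (4) is almost everywhere on $\mathbb T$ (Definition 2.2). It cannot be replaced by a finite sequence even when the degrees agree (Example 4.1). In the cases that matter for Fano manifolds we also obtain uniform convergence. For Fano polytopes, equal periods come from a *holomorphic* volume-preserving change of variables near a compact torus, which is a uniform limit of mutations (Theorem 4.4). For positive coefficients, the Laurent polynomials with the period of $g$ are exactly the locally uniform limits of mutations of $g$ on $\mathbb R_{>0}^n$ (Theorem 5.3).

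The main point is that the period, an integral over one compact torus, controls $f$ on all of $\mathbb T$. We show that every period of $\Omega/df$ on the compactified fibres of $f$ is a linear combination of analytic continuations of this one integral (Corollary 3.6). No non-degeneracy of $f$ is assumed. This matters, because mirrors of Fano manifolds are usually very degenerate.

We use several earlier ideas. The irreducibility of $L_f$ is stated without proof in [6, Remark 3.4]; we prove it along the way. Duistermaat and van der Kallen [8] showed, using a similar compactification, that $\pi_f$ is never constant. Our approximation arguments follow Moser [13] and Andersén [2]. Theorem 4.4 is an analytic relative of the fact that the proper Landau–Ginzburg potential is determined by the period [10, 16]. Lemma 5.1 is a topological form of comparisons at the conifold point [9] that appear in [12] and [11].

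Section 2 concerns limits of mutations. Section 3 contains the Hodge theory. Theorem 1.1 and its holomorphic version are proved in Section 4. Section 5 treats positive coefficients and mirror partners.

## 2. Mutations and their limits

Let $N=\mathbb Z^n$ be the lattice of exponents and let $M$ be its dual.

**Definition 2.1** ([1]). A *mutation* is a birational map of $\mathbb T$ given by
$$x^v\longmapsto x^vA^{w(v)},\qquad v\in N,$$
possibly composed with elements of $\mathrm{GL}_n(\mathbb Z)$. Here $w\in M$ is primitive, and the *factor* $A$ is a non-zero Laurent polynomial with exponents in $w^\perp$.

A mutation preserves $\Omega$ up to sign, and hence preserves $\mathsf m$. Constant factors generate the translations of $\mathbb T$.

**Definition 2.2.** We say that $f$ and $g$ are *connected by a convergent sequence of mutations* if there are finite compositions of mutations $\varphi_1,\varphi_2,\dots$ such that
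$$g\circ\varphi_k\to f\quad\text{and}\quad f\circ\varphi_k^{-1}\to g\qquad\text{almost everywhere on }\mathbb T.$$
The rational functions $g\circ\varphi_k$ are not required to be Laurent polynomials.

Let $\mathcal G$ be the group of $\mathsf m$-preserving automorphisms of $\mathbb T$ modulo null sets. Give it the strong operator topology of its action on $L^2(\mathsf m)$. This makes $\mathcal G$ a metrisable topological group. Testing on compactly supported continuous functions shows that convergence in $\mathcal G$ is local convergence in measure. In particular a convergent sequence has a subsequence that converges almost everywhere, together with its inverses.

**Proposition 2.3.** *Compositions of mutations are dense in $\mathcal G$.*

*Proof.* Let $\mathcal M$ be their closure, a subgroup of $\mathcal G$. By a *shear* we mean a map that multiplies one coordinate by a measurable $\mathbb C^\times$-valued function $a$ of the others.

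We claim that shears lie in $\mathcal M$. Locally in measure, $a$ is approximated by locally constant functions on sets $K_1\times\dots\times K_{n-1}$, where each $K_j$ is a finite disjoint union of closed squares. By Runge's theorem, the indicator function of each square is a uniform limit of polynomials on $K_j$. Taking sums of products, $a$ is a limit of polynomials locally in measure. This proves the claim.

Let $\Lambda\subset\mathbb C^\times$ be the subgroup of elements $e^{u+2\pi i\vartheta}$ with $u,\vartheta\in2^{-k}\mathbb Z$. The group $\Lambda^n$ indexes a tiling of $\mathbb T$ by cubes. A shear of $\Lambda^n$ extends to a shear of $\mathbb T$ that permutes these cubes.

Shears act transitively on $r$-tuples of distinct points of $\Lambda^n$. Indeed, take two such tuples. Since $\Lambda$ is infinite, a shear in $x_1$ makes the first coordinates within a tuple distinct. Shears depending on $x_1$ then move the $j$th point of each tuple to $(*,b_j,1,\dots,1)$, where $b_1,\dots,b_r$ are fixed distinct elements of $\Lambda$. A shear in $x_1$ depending on $x_2$ now matches the two tuples.

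Finally, let $\varphi\in\mathcal G$, and let $E_1,\dots,E_r$ be distinct cubes of one tiling. For a much finer tiling, approximate the sets $\varphi(E_j)$ in measure by disjoint unions of cubes $E_j'$ with $\mathsf m(E'_j)=\mathsf m(E_j)$. Some element of $\mathcal M$ takes each $E_j$ to $E_j'$. Hence $\varphi\in\mathcal M$. ∎

For $w\in M\otimes\mathbb C$, let $\partial_w$ be the vector field with $\partial_wx^v=w(v)x^v$. The field $x^v\partial_w$ preserves $\Omega$ exactly when $w(v)=0$.

**Lemma 2.4.** *Let $\xi_s=\sum_{j=1}^ra_j(s)x^{v_j}\partial_{w_j}$ for $s\in[0,1]$, where each $a_j$ is continuous, $w_j\in M$ is primitive, and $w_j(v_j)=0$. On a compact set where the flow of $\xi_s$ exists up to time one, the time-one map is a uniform limit of compositions of mutations with factors $1+\varepsilon x^{v_j}$. These compositions are holomorphic near the compact set. If the $a_j$ are real, we can take all $\varepsilon\ge0$.*

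*Proof.* On compact sets, the mutation with data $(w_j,1+\varepsilon x^{v_j})$ equals $\mathrm{id}+\varepsilon x^{v_j}\partial_{w_j}+O(\varepsilon^2)$. Composing over $j$ with $\varepsilon=a_j(l/k)/k$ gives $\mathrm{id}+\xi_{l/k}/k+O(k^{-2})$. Now compose over $l=0,\dots,k-1$ and use the convergence of Euler's method. A negative $\varepsilon$ can be avoided by replacing $(w_j,\varepsilon)$ with $(-w_j,-\varepsilon)$. ∎

## 3. The local system of a Laurent polynomial

Fix $f$ in $n$ variables, with Newton polytope $P$. We use the coordinate $\lambda=1/t$ and write
$$p_f(\lambda)=\lambda^{-1}\pi_f(1/\lambda)=\sum_{k\ge0}c_k\lambda^{-k-1}.$$
We let $\mathrm{Sol}_f$ be the local system of solutions of the minimal operator of $p_f$. It differs from that of $L_f$ only by the factor $\lambda^{-1}$.

**Lemma 3.1.** *The measure $\mu_f$ is finite on bounded sets, and*
$$\mu_f\{|\lambda|\le R\}\sim\operatorname{vol}(P^*)(\log R)^n\qquad\text{as }R\to\infty.$$

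*Proof.* There are $C,\alpha>0$ with the following property. If $q$ has exponents in $P$ and its largest coefficient has modulus $1$, then $|q|\le\varepsilon$ on a fraction at most $C\varepsilon^\alpha$ of the unit torus. In one variable this follows by factorising $q$. In general, regard $q$ as a polynomial in $x_n$. By induction one of its coefficients has modulus at least $\varepsilon^{1/2}$ off a small set, and the one-variable bound applies off that set.

Let $\eta(u)=\max_{v\in P}u(v)$. This is bounded below by a positive multiple of $|u|$. On the torus $\log|x|=u\log R$, the largest term of $f$ has size comparable to $R^{\eta(u)}$. So the fraction of this torus where $|f|\le R$ equals $1$ for large $R$ if $\eta(u)<1$, and it is always at most $C'R^{\alpha(1-\eta(u))}$. Since $\{\eta\le1\}=-P^*$, dominated convergence gives the result. ∎

Choose a smooth projective toric variety whose fan refines the normal fan of $P$. Near each torus-fixed point, $f$ is a unit times $z_1^{-a_1}\cdots z_n^{-a_n}$ in toric coordinates, with all $a_j>0$. Blow up within the boundary, away from these points, to obtain a smooth projective variety $Z$ such that $f\colon Z\to\mathbb P^1$ is a morphism and $D=Z\setminus\mathbb T$ has simple normal crossings.

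Let $F\subset D$ be the reduced fibre over $\infty$. Let $B\subset\mathbb C$ be a cofinite set over which the fibres $Z_\lambda$ are smooth.

**Lemma 3.2.** (1) *The form $\Omega$ is holomorphic on $Z\setminus F$.*

(2) *Let $\Omega'$ be a holomorphic $n$-form on $f^{-1}(B)\subset Z$ such that $\int(1+|f|)^{-\varepsilon}|\Omega'|^2<\infty$ for every $\varepsilon>0$. Then $\Omega'$ is a constant multiple of $\Omega$.*

*Proof.* (1) Suppose that $\Omega$ has a pole along a prime divisor $E$. After a change of basis we have $\operatorname{ord}_Ex_1>0$ and $\operatorname{ord}_Ex_j=0$ for $j\ge2$. The residue of $\Omega$ is non-zero, so $x_2,\dots,x_n$ are algebraically independent on $E$. Since $f$ involves a negative power of $x_1$, it has a pole along $E$.

(2) Square-integrable holomorphic $n$-forms extend across divisors, so $\Omega'$ is holomorphic on $Z\setminus F$. At a general point of a component $\{z=0\}$ of $F$, the density $|z|^\varepsilon|\Omega'|^2$ is integrable for every $\varepsilon>0$. The Laurent expansion in $z$ then shows that $\Omega'$ has at most a simple pole. Thus $\Omega'\in H^0(Z,K_Z+D)$. This space does not depend on the normal crossing compactification of $\mathbb T$, and for a toric one it is $\mathbb C\,\Omega$. ∎

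By Lemma 3.1, $\Omega$ itself satisfies the hypothesis of (2).

Let $\mathbb H$ be the local system on $B$ with fibres $H^{n-1}(Z_\lambda,\mathbb Q)$, and let $Q$ be its intersection form. We identify cycles with their Poincaré duals. Write $\Omega=df\wedge\omega$. By Lemma 3.2(1), $\omega$ restricts to a holomorphic $(n-1)$-form on each $Z_\lambda$. By Fubini's theorem, $\mu_f$ has density
$$\rho_f(\lambda)=h(\omega_\lambda,\omega_\lambda)>0.\tag{1}$$
Here $h(a,b)$ is the flat Hermitian form obtained by multiplying $Q(a,\bar b)$ by a constant depending only on $n$.

Fix a torus-fixed point. Absorb the unit into $z_1$, so that $f=z^{-a}$ on a small polydisc. For $|\lambda|$ large, choose a torus $\Gamma_r=\{|z_j|=r_j\}$ in this polydisc on which $|f|=|\lambda|$, and set $\gamma_\lambda=\Gamma_r\cap Z_\lambda$. This defines an integral flat section $\gamma$ of $\mathbb H$ near $\infty$.

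**Lemma 3.3.** *For a suitable orientation, $\int_{\gamma_\lambda}\omega=(2\pi i)^{n-1}p_f(\lambda)$.*

*Proof.* The left-hand side is a single-valued holomorphic function $I(\lambda)$ for large $|\lambda|$. For every $k\in\mathbb Z$ we have $\oint\lambda^kI(\lambda)\,d\lambda=\int_{\Gamma_r}f^k\Omega$. For $k\ge0$ this is $(2\pi i)^nc_k$, because $\Gamma_r$ is homologous in $\mathbb T$ to the unit torus. For $k<0$ it is zero, because $f^k\Omega$ is holomorphic on the polydisc. ∎

Let $H_1$ be the generalised eigenspace, for the eigenvalue $1$, of the monodromy of $\mathbb H$ at $\infty$. Let $\mathsf N$ be the logarithm of the monodromy on $H_1$.

**Lemma 3.4.** *We have $\mathsf N^n=0$ and $\mathsf N^{n-1}H_1=\mathbb Q\gamma\neq0$.*

*Proof.* We use three standard facts; see [14, Chapters 5 and 11].

- The limit mixed Hodge structure on $H_1$ has weights in $[0,2n-2]$, and its weight filtration is the monodromy filtration centred at $n-1$. Hence $\mathsf N^n=0$ and $W_0H_1=\mathsf N^{n-1}H_1$.
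- The specialisation map from $H^{n-1}(F)$ is a morphism of mixed Hodge structures onto the local monodromy invariants. This is the local invariant cycle theorem.
- $W_0H^{n-1}(F)=H^{n-1}(\Delta_F)$, where $\Delta_F$ is the dual complex of $F$.

By strictness, $\mathsf N^{n-1}H_1$ is the image of $H^{n-1}(\Delta_F)$. Now $\Delta_F$ is a subcomplex of the $(n-1)$-dimensional complex $\Delta_D$. So $H^{n-1}(\Delta_F)$ is a quotient of
$$H^{n-1}(\Delta_D)=W_0H^n_c(\mathbb T)=\mathbb Q.$$
Thus $\mathsf N^{n-1}H_1$ has dimension at most one.

The map $H^{n-1}(\Delta_F)\to H^{n-1}(Z_\lambda)$ is induced by the nerve map $Z_\lambda\to\Delta_F$ of the covering by neighbourhoods of the components of $F$. Our torus-fixed point gives a top-dimensional simplex of $\Delta_F$. Over its interior the nerve map can be taken to depend only on the $|z_j|$, with fibre $\gamma_\lambda$. So the cocycle dual to this simplex maps to $\pm\gamma$. This class is non-zero by Lemma 3.3. ∎

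Let $\mathbb V=\mathbb V_f\subset\mathbb H$ be the local system spanned by the monodromy translates of $\gamma$.

We need the following theorem of Deligne [7, §§1.12–1.13]. A polarisable complex variation of Hodge structure on a smooth quasi-projective variety is a direct sum of subvariations that are irreducible as local systems. Moreover an irreducible local system carries at most one such structure, up to a shift of the bigrading.

**Theorem 3.5.** *The local system $\mathbb V_{\mathbb C}$ is irreducible and $Q$ is non-degenerate on it. It is a polarised subvariation of Hodge structure of $\mathbb H_{\mathbb C}$, and $\omega$ is a section of $\mathbb V\otimes\mathcal O_B$.*

*Proof.* Decompose $\mathbb H_{\mathbb C}$ into irreducible local systems. By Lemma 3.4, exactly one summand has a unipotent Jordan block of size $n$ at $\infty$, and this summand contains $\gamma$. It is therefore $\mathbb V_{\mathbb C}$, and it occurs with multiplicity one. The dual of any other irreducible subsystem has no such block, so that subsystem is $Q$-orthogonal to $\mathbb V$. In particular $Q$ is non-degenerate on $\mathbb V$.

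Holomorphic $(n-1)$-forms are primitive for any polarisation. Taking orthogonal complements repeatedly in Deligne's theorem, write the primitive part of $\mathbb H_{\mathbb C}$ as an orthogonal sum of subvariations $\mathbb W_j$, each irreducible as a local system. Decompose $\omega=\sum\omega_j$ accordingly.

Each $\omega_j$ is a holomorphic family of holomorphic $(n-1)$-forms. On such forms the Hodge norm is the $L^2$ norm, so
$$\int_{Z_\lambda}|\omega_j|^2\le\int_{Z_\lambda}|\omega|^2\qquad\text{for all }\lambda\in B.$$
Hence $df\wedge\omega_j$ satisfies the hypothesis of Lemma 3.2(2), and $\omega_j$ is a constant multiple of $\omega$. It follows that $\omega$ lies in a single $\mathbb W_j$. By Lemma 3.3 this $\mathbb W_j$ is not orthogonal to $\gamma$, so it equals $\mathbb V_{\mathbb C}$. ∎

**Corollary 3.6.** *The map $\eta\mapsto\int_\eta\omega$ is an isomorphism $\mathbb V_{\mathbb C}\to\mathrm{Sol}_f$. Moreover:*

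1. *$L_f$ is irreducible and self-dual, with integral monodromy;*
2. *the integral of $\omega$ over any flat family of $(n-1)$-cycles in $Z_\lambda$ lies in $\mathrm{Sol}_f$;*
3. *$n$ is the size of the largest unipotent Jordan block of $\mathrm{Sol}_f$ at $\infty$, and $p_f$ spans the image of $\mathsf N^{n-1}$.*

*Proof.* The map is non-zero, hence injective. Its image is spanned by the analytic continuations of $p_f$. Periods have moderate growth, so the monic operator with this solution space has rational coefficients. It is thus the minimal operator of $p_f$. The three statements now follow from Theorem 3.5 and Lemmas 3.3 and 3.4. ∎

## 4. Mutations between Laurent polynomials with the same period

*Proof of Theorem 1.1.* We use one cofinite set $B$ for both $f$ and $g$. Clearly (1) implies (2).

*(2) implies (3) and (1).* Let $\sigma\colon\mathbb V_{f,\mathbb C}\to\mathbb V_{g,\mathbb C}$ be an isomorphism of local systems. By Corollary 3.6(3), $f$ and $g$ have the same number $n$ of variables. By Deligne's theorem $\sigma$ respects the Hodge decompositions up to a shift. Both sides have top Hodge type $(n-1,0)$, so the shift is zero.

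A flat Hermitian form on an irreducible local system is unique up to a scalar. Hence $h_f=\kappa\,\sigma^*h_g$, and evaluating on $\omega_f$ shows that $\kappa>0$.

Thus $\Omega'=dg\wedge\sigma(\omega_f)$ is a holomorphic $n$-form on $g^{-1}(B)$. By (1) of Section 3, the pushforward of $|\Omega'|^2$ by $g$ is a constant multiple of $\mu_f$. Lemma 3.1 for $f$ and Lemma 3.2(2) for $g$ show that $\Omega'$ is a multiple of $\Omega$. Rescale $\sigma$ so that $\sigma(\omega_f)=\omega_g$.

Then $\mu_f=\kappa\mu_g$, and $\kappa=\deg f/\deg g$ by Lemma 3.1. Also $\mathrm{Sol}_f=\mathrm{Sol}_g$, because each is spanned by the coordinates of $\omega$ in a flat frame. By Corollary 3.6(3), $p_f$ and $p_g$ are proportional. Both begin with $\lambda^{-1}$, so they are equal.

*(3) implies (2).* Locally on $B$, write $\omega_f=\sum a_je_j$ in a flat frame of $\mathbb V_{f,\mathbb C}$. The $a_j$ form a basis of $\mathrm{Sol}_f$, and
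$$\rho_f=\sum h_{jk}\,a_j\overline{a_k}$$
with $(h_{jk})$ a constant invertible matrix. This real-analytic function determines the kernel $\sum h_{jk}a_j(\lambda)\overline{a_k(\lambda')}$. As $\lambda'$ varies, these functions of $\lambda$ span $\mathrm{Sol}_f$. So proportional distributions give $\mathrm{Sol}_f=\mathrm{Sol}_g$.

*(3) implies (4).* We now know that the numbers of variables agree, and that $\kappa=\deg f/\deg g$ is rational. Pulling back by an isogeny of degree $d$ divides the distribution by $d$. So we may assume that $\mu_f=\mu_g$; no isogeny is needed if the degrees agree.

The conditional probability measures $\nu_\lambda$ of $\mathsf m$ on the fibres of $f$ are the normalised densities $|\omega_\lambda|^2$. They have no atoms, since $n\ge2$. Fix a Borel isomorphism $b\colon\mathbb T\to[0,1]$. The map
$$x\longmapsto\bigl(f(x),\ \nu_{f(x)}\{b\le b(x)\}\bigr)$$
is then an isomorphism, modulo null sets, from $(\mathbb T,\mathsf m)$ to $(\mathbb C,\mu_f)\times([0,1],\text{Lebesgue})$. The same holds for $g$. Hence $g\circ\varphi=f$ for some $\varphi\in\mathcal G$. By Proposition 2.3 there are compositions of mutations with $\varphi_k^{\pm1}\to\varphi^{\pm1}$ almost everywhere, as required.

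*(4) implies (3).* Suppose that $f$ and $g$ are connected by a convergent sequence of mutations. For a continuous function $\chi\ge0$ on $\mathbb C$, Fatou's lemma gives
$$\int\chi\,d\mu_f\le\liminf_k\int\chi(g\circ\varphi_k)\,d\mathsf m=\int\chi\,d\mu_g.$$
By symmetry $\mu_f=\mu_g$, and so $\deg f=\deg g$. Isogenies only rescale distributions, so the proof is complete. ∎

**Example 4.1.** Let
$$f=x^2+x^{-2}+y+y^{-1},\qquad g=(x+x^{-1})(y+y^{-1}).$$
Both are pullbacks of $x+x^{-1}+y+y^{-1}$ by isogenies of degree two. They have the same period and the same degree, so they are connected by a convergent sequence of mutations. Their general fibres have genus $3$ and $1$ respectively, so no finite sequence connects them.

**Corollary 4.2.** *Distinct periods are linearly independent over $\mathbb C(t)$. Only finitely many periods have a Picard–Fuchs operator of given order with singularities in a given finite set.*

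*Proof.* By Theorem 1.1 and Corollary 3.6, distinct periods generate pairwise non-isomorphic simple differential modules. The sum of these modules is therefore direct.

For the second statement we use Deligne's finiteness theorem [7]. On a fixed smooth variety, only finitely many $\mathbb Q$-local systems of given rank are direct summands of polarisable integral variations of Hodge structure. By Theorem 1.1, $\mathbb V_f$ determines $\pi_f$. ∎

We turn to holomorphic convergence. Let $U_r=\{x\in\mathbb T:\bigl|\log|x_j|\bigr|<r\text{ for all }j\}$. "Close" refers to the supremum norm on such a domain.

**Lemma 4.3** (Moser's argument). *Fix $r'<r$ and $I\subset\{1,\dots,n\}$. Let $J,J'$ be holomorphic and sufficiently close to $1$ on $U_r$. Suppose that every monomial in the Laurent expansion of $J-J'$ involves some $x_j$ with $j\in I$. Then there is a holomorphic map $\chi$ on $U_{r'}$, close to the identity and changing only the coordinates in $I$, with $\chi^*(J'\Omega)=J\Omega$. It depends smoothly on $(J,J')$, and it is the identity if $J=J'$.*

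*Proof.* Divide each monomial of $J-J'$ by its first non-zero exponent in $I$. This gives $J-J'=\sum_{j\in I}x_j\partial b_j/\partial x_j$, with the $b_j$ small on a slightly smaller domain. Put $J_s=(1-s)J+sJ'$. The flow $\chi_s$ of $J_s^{-1}\sum b_jx_j\,\partial/\partial x_j$ satisfies $\frac d{ds}\chi_s^*(J_s\Omega)=0$. Take $\chi=\chi_1$. ∎

**Theorem 4.4.** *Suppose that $\mathrm{Newt}(f)$ and $\mathrm{Newt}(g)$ each have a primitive vertex. Then $\pi_f=\pi_g$ if and only if $f$ and $g$ have the same number of variables and the following holds. There are a compact torus $\Gamma=\{|x_j|=r_j\}$ and compositions of mutations $\varphi_k$, holomorphic from a neighbourhood of $\Gamma$ to $\mathbb T$, such that $g\circ\varphi_k\to f$ uniformly on $\Gamma$.*

*In that case the $\varphi_k$ can be chosen to converge uniformly near $\Gamma$ to a holomorphic map $\varphi$ with $g\circ\varphi=f$ and $\varphi^*\Omega=\pm\Omega$.*

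*Proof.* Suppose that the $\varphi_k$ exist. Since $\varphi_k^*\Omega=\pm\Omega$, the cycle $\varphi_k(\Gamma)$ is homologous to $\pm\Gamma$, with the same sign. So $\int_\Gamma(g\circ\varphi_k)^l\Omega=\int_\Gamma g^l\Omega$ for all $l\ge0$. Letting $k\to\infty$ gives $\pi_f=\pi_g$.

Conversely, suppose that $\pi_f=\pi_g$. The numbers of variables agree by Theorem 1.1. Let $v$ be a primitive vertex of $\mathrm{Newt}(f)$, and choose $u\in M\otimes\mathbb R$ that is maximised on the polytope only at $v$. Then $u(v)>0$. Translate far in the direction $u$, adjust a phase, and change basis so that $x^v=x_1$. This puts $f$ in the form $Rx_1(1+e_f)$, where $R$ is any prescribed large positive number and $e_f\to0$ on $U_3$ as $R\to\infty$. Do the same for $g$, with the same $R$. In the steps below we shrink $U_3$ slightly a fixed number of times, keeping $U_2$.

The map $Y_f=(f/R,x_2,\dots,x_n)$ is close to the identity. Write $(Y_f^{-1})^*\Omega=J_f\Omega$. The coefficient of the monomial $x_1^{-l}$ in $J_f$ is
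$$\frac{R^{-l}}{(2\pi i)^n}\int_{|x_j|=1}f^l\,\Omega.$$
For $l\ge0$ this is $R^{-l}c_l$. For $l<0$ it is zero, because $u$ is negative on every exponent in the expansion of $f^l$. Hence every monomial of $J_f-J_g$ involves one of $x_2,\dots,x_n$.

Lemma 4.3 gives a map $\chi$ that fixes $x_1$ and satisfies $\chi^*(J_g\Omega)=J_f\Omega$. Then $\varphi=Y_g^{-1}\circ\chi\circ Y_f$ is close to the identity, $g\circ\varphi=f$, and $\varphi^*\Omega=\Omega$.

It remains to approximate $\varphi$. Let $\psi_s$ be the linear path from the identity to $\varphi$ in logarithmic coordinates, and write $\psi_s^*\Omega=J_s\Omega$. The constant term of $J_s$ is $1$ by homotopy invariance, and $J_0=J_1=1$. Apply Lemma 4.3 to $(1,J_s)$ with $I=\{1,\dots,n\}$. This corrects $\psi_s$ to a path of $\Omega$-preserving maps, close to the identity, with the same end points.

The velocity field of this path preserves $\Omega$. So its Laurent expansion is $\sum_vx^v\partial_{w_v(s)}$ with $w_v(s)\in v^\perp\otimes\mathbb C$. The flows of finite truncations converge to the flow of the full field, uniformly on $U_1$. Lemma 2.4 applies to each truncation. ∎

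## 5. Positive Laurent polynomials and mirror partners

Call $f$ *positive* if its coefficients are non-negative real numbers and its exponents generate $N$. Three-dimensional Minkowski polynomials are positive [1, §4].

For positive $f$, the function $f(e^u)$ on $\mathbb R^n$ is proper and has positive definite Hessian. So it has a unique critical point, the conifold point $x_0$ [9], at which it takes its minimum value $\tau_f$. Put
$$V_f(\lambda)=\operatorname{vol}\{u\in\mathbb R^n:f(e^u)\le\lambda\}.$$
For $\lambda>\tau_f$ this sublevel set is a ball $\Delta_\lambda$, bounded by a sphere $\delta_\lambda\subset Z_\lambda$. The function $V_f$ is real-analytic there, and $V_f'=\pm\int_{\delta_\lambda}\omega$. So $V_f'\in\mathrm{Sol}_f$ by Corollary 3.6(2).

**Lemma 5.1.** *Let $f$ be positive. Transport $\gamma$ within $\{|\lambda|>\tau_f\}$ to a real point just above $\tau_f$, and let $S$ be the monodromy around $\tau_f$. Then*
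$$\int_{S\gamma-\gamma}\omega=\pm V_f'\qquad\text{and}\qquad Q(\gamma,S\gamma-\gamma)=\pm1.$$

*Proof.* Let $\Gamma$ be the compact torus through $x_0$. We have $|f|\le\tau_f$ on $\Gamma$. Since the exponents generate $N$, the value $\tau_f$ is taken on $\Gamma$ only at $x_0$.

Let $\mathrm{tube}\colon H_{n-1}(Z_\lambda)\to H_n(Z\setminus Z_\lambda)$ be the tube map. For large $|\lambda|$, the class $\mathrm{tube}(\gamma)$ is the difference of two tori in the polydisc of Section 3, on which $|f|=|\lambda|/2$ and $|f|=2|\lambda|$. The first is homologous to $\pm\Gamma$ within $\{|f|<|\lambda|\}$. The second bounds within $\{|f|>|\lambda|\}$. Hence $\mathrm{tube}(\gamma)=\pm\Gamma$. This relation persists under transport in $\{|\lambda|>\tau_f\}$.

For real $\lambda>\tau_f$, the torus $\Gamma$ meets $\Delta_\lambda$ transversally in the single point $x_0$. Therefore
$$Q(\gamma,\delta)=\pm\,\mathrm{tube}(\gamma)\cdot\Delta_\lambda=\pm1.$$

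Now let $\lambda$ run around a small circle about $\tau_f$. Outside a Morse ball at $x_0$, the torus $\Gamma$ never meets $Z_\lambda$. So the variation of $\Gamma$ is computed inside this ball, whatever the other singularities of the fibre may be. By the Picard–Lefschetz formula for complements [15], it is $\pm(\Gamma\cdot\Delta_\lambda)\,\mathrm{tube}(\delta)$.

Hence $S\gamma-\gamma=\pm\delta+\iota$ with $\mathrm{tube}(\iota)=0$. Such a class $\iota$ comes from $H_{n+1}(Z)$, so it is invariant under all monodromy. It is therefore orthogonal to $\mathbb V$, and so to both $\gamma$ and $\omega$. Both formulae follow. ∎

**Proposition 5.2.** *Let $g$ be positive, and let $f$ be any Laurent polynomial with $\pi_f=\pi_g$. Then $\deg g/\deg f$ is a positive integer.*

*Proof.* Identify $\mathbb V_{f,\mathbb C}$ with $\mathbb V_{g,\mathbb C}$ through $\mathrm{Sol}_f=\mathrm{Sol}_g$. By Lemma 3.3 this identifies $\gamma_f$ with $\gamma_g$, and so it respects the rational structures. By irreducibility, $Q_f=\ell\,Q_g$ for a scalar $\ell$. Take $S$ as in Lemma 5.1 for $g$. Then
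$$\ell=\pm Q_f(\gamma_f,S\gamma_f-\gamma_f)\in\mathbb Z.$$
By construction $Q_f(\eta,\omega_f)=Q_g(\eta,\omega_g)$ for all $\eta$, so $\omega_g=\ell\omega_f$. Formula (1) now gives $\rho_g=\ell\rho_f$. Thus $\ell>0$, and $\ell=\deg g/\deg f$ by Lemma 3.1. ∎

In particular, no isogenies are needed in Theorem 1.1(4) when both $f$ and $g$ are positive. In this case there is also a uniform statement.

**Theorem 5.3.** *Let $f$ and $g$ be positive Laurent polynomials. The following are equivalent.*

1. *$\pi_f=\pi_g$.*
2. *$V_f=V_g$.*
3. *$f$ and $g$ have the same number $n$ of variables, and there are compositions $\varphi_k$ of mutations with factors $1+\varepsilon x^v$, $\varepsilon\ge0$, such that $g\circ\varphi_k\to f$ locally uniformly on $\mathbb R^n_{>0}$.*

*Proof.* *(1) is equivalent to (2).* The function $p_f$ is holomorphic for $|\lambda|>\tau_f$. By Lemma 5.1 it is branched at $\tau_f$. So the period determines $\tau_f$, and it determines $n$ by Corollary 3.6(3). By Lemmas 3.3 and 5.1 it then determines the positive function $V_f'$, and hence $V_f$. Conversely, if $V_f=V_g$ then the irreducible local systems $\mathrm{Sol}_f$ and $\mathrm{Sol}_g$ share a non-zero germ. They are therefore equal, and Theorem 1.1 gives (1).

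For the rest of the proof we regard $f$ and $g$ as functions of $u\in\mathbb R^n$.

*(1) and (2) imply (3).* Fix a compact set $K$ and $\epsilon>0$. Choose
$$\tau_f=\tau_g=\lambda_0<\lambda_1<\dots<\lambda_r$$
with gaps less than $\epsilon$ and with $K\subset\{f\le\lambda_r\}$. For $j\ge1$, let $\Sigma_{j,s}$ be the level set of the strictly convex function $(1-s)f+sg$ that encloses volume $V_f(\lambda_j)$. These are disjoint spheres depending smoothly on $s\in[0,1]$. They run from $\{f=\lambda_j\}$ to $\{g=\lambda_j\}$.

Contract the volume form $du$ with the velocity of $\Sigma_{j,s}$. The result is an $(n-1)$-form on $\Sigma_{j,s}$ with integral zero, because the enclosed volume is constant. Since $n\ge2$, this form is exact. Choose primitives smoothly in $s$, and extend them to a compactly supported $(n-2)$-form $\beta_s$ on $\mathbb R^n$. Define $\xi_s$ by $\iota_{\xi_s}du=d\beta_s$. Its time-one flow $\Phi$ takes $\Sigma_{j,0}$ to $\Sigma_{j,1}$ for every $j$. Hence $|g\circ\Phi-f|<\epsilon$ on $K$.

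By the Weierstrass theorem, the coefficients of $\beta_s$ can be approximated in $C^2$ on a large compact set by real polynomials in $s$ and $x=e^u$. The resulting vector field preserves $du$, so it has the form required in Lemma 2.4, with real $a_j$. Thus $\Phi$ is a uniform limit on $K$ of compositions of the stated kind. This proves (3).

*(3) implies (2).* Each $\varphi_k$ is a volume-preserving diffeomorphism of $\mathbb R^n$. Fix $\lambda>\tau_f$ and a small $\epsilon>0$. For large $k$,
$$\{g\le\lambda-\epsilon\}\subset\varphi_k\{f\le\lambda\}\subset\{g\le\lambda+\epsilon\}.$$
The second inclusion is clear. For the first, the connected set on the left contains $\varphi_k(x_0)$ and misses the sphere $\varphi_k\{f=\lambda\}$. Hence $V_f=V_g$ on $(\tau_f,\infty)$, and so everywhere by continuity and monotonicity. ∎

**Corollary 5.4.** *Let $f$ be any mirror partner of a Fano manifold $X$.*

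1. *Every period of $\Omega/df$ on the fibres $Z_\lambda$, multiplied by $\lambda$, solves the regularised quantum differential equation of $X$ in $t=1/\lambda$.*
2. *The value of $f$ at an isolated critical point is an eigenvalue of quantum multiplication by $c_1(X)$, with all Novikov variables set to $1$.*
3. *Suppose that $X$ has dimension $n$, and has a positive mirror partner $g$ in $n$ variables with $\deg g=(-K_X)^n$. Then $f$ has $n$ variables, and $\deg f=(-K_X)^n/\ell$ for a positive integer $\ell$.*

*Proof.* Part (1) is Corollary 3.6(2). Part (3) follows from Theorem 1.1 and Proposition 5.2.

For (2), let $\lambda_0$ be the critical value. The class of $\Omega$ in the Brieskorn lattice of the critical point is non-zero, because it maps to a unit of the Jacobian algebra. By the theorems of Brieskorn and Sebastiani, an element of this lattice is determined by its periods on the Milnor fibre [3, Part III]. So $\int_\eta\omega\ne0$ for some vanishing cycle $\eta$.

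The cycle $\eta$ bounds in a neighbourhood of $Z_{\lambda_0}$. By the local invariant cycle theorem, it is orthogonal to every class invariant around $\lambda_0$. Since $\omega$ is a section of $\mathbb V\otimes\mathcal O_B$, the monodromy of $\mathbb V_{\mathbb C}\cong\mathrm{Sol}_f$ around $\lambda_0$ is non-trivial.

On the other hand, the Laplace transform of the quantum connection [6, §4] is the system
$$(\lambda\partial_\lambda+1-d)\,\Phi_a=\partial_\lambda\Phi_{c_1\star a},\qquad a\in H^{2d}(X),$$
and $p_f$ is the component $\Phi_{\mathbf 1}$ of one of its solutions. The finite singular points of this system are the eigenvalues of $c_1\star$. So $\lambda_0$ is one of them. ∎

For disc potentials of Lagrangian tori, statement (2) is due to Auroux, Kontsevich and Seidel [4]. Here it follows from the equality of periods alone. The hypothesis in (3) holds, for example, when $g$ is a Minkowski polynomial mirror to $X$ whose toric variety is a $\mathbb Q$-Gorenstein degeneration of $X$.

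**Remark 5.5.** It is expected in [1] that two mirror partners of a Fano manifold have deformation equivalent toric varieties. We do not prove this. A mutation between Laurent polynomials gives a deformation of toric varieties, but the mutations constructed here pass through rational functions and give no such family. What we obtain in that direction is the equality of dimensions and the relation between degrees in Corollary 5.4(3). It would be interesting to know when the holomorphic map of Theorem 4.4 can be replaced by an algebraic correspondence. The proofs of Theorem 1.1 and Proposition 5.2 give an isomorphism $\mathbb V_f\cong\mathbb V_g$ of rational variations of Hodge structure, so the Hodge conjecture predicts such a correspondence between the fibres.
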